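\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted L\'epingle inequality via upcrossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We deduce the weighted L\'epingle inequality directly from Doob's maximal and upcrossing inequalities.
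The proof needs no square functions, interpolation, or extrapolation, and it gives the optimal power of the $A_p$ characteristic.
\end{abstract}
\maketitle

\section{Introduction}
For $r>2$, the $r$-variation of a martingale satisfies the same $L^p$ bounds as its maximal function.
This is due to L\'epingle \cite{Lep76}.
Do and Lacey \cite{DL12} obtained a weighted version for dyadic martingales.
Zorin-Kranich \cite[Theorem 1.1]{ZK19} proved it for arbitrary filtrations, with the constant $C_p\sqrt{r/(r-2)}\,Q_p(w)^{\max(1,1/(p-1))}$.

The proof in \cite{ZK19} dominates the $r$-variation by a series of square functions, sampled along a doubly indexed family of stopping times with moving thresholds.
These are estimated by Khintchine's inequality and the sharp weighted bound for martingale transforms \cite{TTV15,Lac17,DP16}.
For $p<2$, an extrapolation theorem is needed as well.

Here we give a proof that starts from Doob's inequalities and uses none of these results.
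Writing $\abs{a-b}^r$ as an integral over the subintervals of $[a,b]$, we read off a bound for the median of the $r$-variation from the upcrossing inequality.
A single sequence of stopping times then replaces the $r$-variation by a maximal function, which is estimated for all $p$ at once.

Each step has predecessors.
The idea of controlling variation by upcrossings is due to Bruneau \cite{Bru79}, see also \cite{Str79,Vov08}; the identity \eqref{eq:identity} takes the place of the grids of levels used in that approach.
The stopping rule is an instance of Lacey's sparse domination argument \cite{Lac17}, which was carried over to general filtrations in \cite{DP16}.
Our version is closest to the one used for the square function by Chen, Jiao, Quan, and Wu \cite{CJQW26}.
Section~\ref{sec:weighted} is a variant of the estimates for sparse operators by Cruz-Uribe, Martell, and P\'erez \cite{CMP12} and Moen \cite{Moe12}, arranged around a bisublinear maximal function as in \cite{Nie19}, and with Jensen's inequality used in the spirit of \cite{HP13}.
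For more general weighted bounds for sparse operators on filtered spaces, see \cite{CZZ26,GL26}.

\subsection{Notation}
We work on a filtered probability space $(\Omega,(\calF_n)_{n\geq0},\mu)$.
If $f$ is integrable or nonnegative, we write $f_n:=\E_nf:=\E(f\mid\calF_n)$.
The $r$-variation of a finite or infinite real sequence is
\[
V^r(a_0,a_1,\dotsc):=\sup_{J,\ u_0<\dotsb<u_J}\Bigl(\sum_{j=1}^J\abs{a_{u_j}-a_{u_{j-1}}}^r\Bigr)^{1/r},
\]
and $V^rX:=V^r(X_0,X_1,\dotsc)$.
The exponent conjugate to $q$ is denoted by $q'$.

Let $w:\Omega\to(0,\infty)$ be a weight, that is, a positive $\calF_\infty$-measurable function, and let $1<p<\infty$.
We put $L^p(w):=L^p(\Omega,w\dif\mu)$ and
\[
\sigma:=w^{-1/(p-1)},
\qquad
Q_p(w):=\sup_\tau\norm[\big]{\E(w\mid\calF_\tau)\,\E(\sigma\mid\calF_\tau)^{p-1}}_\infty,
\]
where $\tau$ runs over stopping times.
Only constant $\tau$ will be needed.
Jensen's inequality shows that $Q_p(w)\geq1$.

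We use Doob's inequalities \cite[Chapter VII]{Doo53} in the following form.
Let $(M_n)$ be a nonnegative martingale, $M^*:=\sup_nM_n$, and $U(x,y)$ the number of its upcrossings of $[x,y]$.
Then, for $0<x<y$ and $1<q\leq\infty$,
\begin{equation}
\label{eq:doob}
\E\,U(x,y)\leq\frac{\E M_0}{y-x},
\qquad
\mu\{M^*>y\}\leq\frac{\E M_0}{y},
\qquad
\norm{M^*}_q\leq q'\sup_n\norm{M_n}_q.
\end{equation}

\subsection{Main result}
\begin{theorem}
\label{thm:main}
Let $1<p<\infty$ and $2<r<\infty$.
On any filtered probability space, all weights $w$ and all integrable $X:\Omega\to\R$ satisfy
\begin{equation}
\label{eq:main}
\norm{V^rX}_{L^p(w)}
\leq 208\,pp'\sqrt{\frac{r}{r-2}}\;
Q_p(w)^{\max(1/r,\,1/(p-1))}\norm{X}_{L^p(w)}.
\end{equation}
\end{theorem}

\begin{remark}
Since $Q_p(w)\geq1$, Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{ZK19}.
The power of $Q_p(w)$ is the same for $p\leq2$ and smaller for $p>2$.
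By Remark~\ref{rem:sharp}, it cannot be lowered further.
\end{remark}

\section{Upcrossings and a maximal function bound}
\label{sec:unweighted}
Throughout this section, $(X_n)$ is a nonnegative martingale, $r>2$, and
\[
K:=13\sqrt{r/(r-2)}.
\]

\begin{definition}
For $0\leq n\leq m$, let
\[
W_{n,m}:=V^r(0,X_n,\dotsc,X_m,0),
\qquad
G_n:=\{W_{n,m}\leq KX_n\text{ for all }m\geq n\}.
\]
\end{definition}

\begin{lemma}
\label{lem:median}
For every $n$, we have $\E_n\one_{G_n}\geq1/2$.
\end{lemma}
\begin{proof}
On $\{X_n=0\}$, the martingale almost surely stays at $0$, so $G_n$ occurs.
It remains to show that $\mu(G_n\mid A)\geq1/2$ for every $A\in\calF_n$ of positive measure on which $X_n>0$.
Passing to the martingale $(X_{n+k}/X_n)_k$ under $\mu(\cdot\mid A)$, it suffices to show that $\mu(G_0)\geq1/2$ when $X_0=1$.

For $a\leq b$ and $t>1$, direct integration gives
\begin{equation}
\label{eq:identity}
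(b-a)^t=t(t-1)\iint_{a<x<y<b}(y-x)^{t-2}\dif x\dif y.
\end{equation}
Let $U(x,y)$ count the upcrossings of $[x,y]$ by $X$, and consider any subsequence of $(0,X_0,\dotsc,X_m,0)$.
At most $U(x,y)+1$ of its steps jump upward over $[x,y]$, the extra step being the one from the initial zero.
At most $U(x,y)+1$ jump downward over $[x,y]$, because any two such steps are separated by an upcrossing of $X$.
Apply \eqref{eq:identity} with $t=r$ to each step and add up.
On $\{X^*\leq4\}$, this gives, for all $m$,
\[
W_{0,m}^r\leq Z:=r(r-1)\iint_{0<x<y<4}\bigl(2U(x,y)+2\bigr)(y-x)^{r-2}\dif x\dif y.
\]
In this integral, $\E(2U(x,y)+2)\leq10/(y-x)$, by \eqref{eq:doob} and since $y-x<4$.
Now \eqref{eq:identity} with $t=r-1>1$ and the inequality $10\leq(13/4)^2$ yield
\[
\E Z\leq10\cdot4^{r-1}\frac{r}{r-2}\leq\frac{K^r}{4}.
\]
Hence $1-\mu(G_0)\leq\mu\{X^*>4\}+\mu\{Z>K^r\}\leq\frac14+\frac14$.
\end{proof}

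\begin{lemma}
\label{lem:domination}
For every $0<s\leq r$ and every integrable $h\geq0$, we have
\begin{equation}
\label{eq:domination}
\boxed{\E\bigl((V^rX)^sh\bigr)\leq2K^s\,\E\sup_nX_n^sh_n.}
\end{equation}
\end{lemma}
\begin{proof}
With $\inf\emptyset=\infty$, define the stopping times
\[
\tau_0:=0,
\qquad
\tau_{k+1}:=\inf\{m\geq\tau_k: W_{\tau_k,m}>KX_{\tau_k}\}.
\]
They increase strictly while finite, since $W_{n,n}=2^{1/r}X_n\leq KX_n$.
Thus the blocks $[\tau_k,\tau_{k+1})$ partition the time axis.
Let $S_n:=\bigcup_k\{\tau_k=n\}\in\calF_n$.

Given $u_0<\dotsb<u_J$, insert a zero in the sequence $X_{u_0},\dotsc,X_{u_J}$ wherever two consecutive times lie in different blocks.
This does not decrease the sum of the $r$-th powers of the step sizes, because $\abs{a-b}^r\leq a^r+b^r$ for $a,b\geq0$.
The new sum splits according to the blocks.
If the $k$-th block is visited, and $m<\tau_{k+1}$ is the last of the times $u_j$ in it, then it contributes at most $W_{\tau_k,m}^r\leq(KX_{\tau_k})^r$.
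Therefore,
\[
V^rX\leq K\Bigl(\sum_n\one_{S_n}X_n^r\Bigr)^{1/r}\leq K\Bigl(\sum_n\one_{S_n}X_n^s\Bigr)^{1/s}.
\]
Conditioning on $\calF_n$ and using Lemma~\ref{lem:median}, we obtain
\[
\E\bigl((V^rX)^sh\bigr)
\leq K^s\sum_n\E\bigl(\one_{S_n}X_n^sh_n\bigr)
\leq2K^s\sum_n\E\bigl(\one_{S_n\cap G_n}X_n^sh_n\bigr).
\]
On $S_n\cap G_n$, the last finite $\tau_k$ equals $n$.
These events are therefore disjoint, and \eqref{eq:domination} follows.
\end{proof}

\section{Proof of the weighted estimate}
\label{sec:weighted}
It remains to bound the right-hand side of \eqref{eq:domination}.
The parameter $s$ serves only to optimize the power of $Q_p(w)$: taking $s=1$ throughout gives \cite[Theorem 1.1]{ZK19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $Q:=Q_p(w)$ and $\norm{X}_{L^p(w)}$ are finite.
Then $w_0$ and $\sigma_0$ are almost surely finite.
Restricting to the $\calF_0$-measurable sets $\{w_0+\sigma_0\leq j\}$ and letting $j\to\infty$, we may assume that $w$ and $\sigma$ are integrable.
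Splitting $X$ into its positive and negative parts, we may assume that $X\geq0$, at the cost of a factor $2$.

Fix $1\leq s\leq\min(p,r)$, and put $q:=(p/s)'$ and $\beta:=\max(1,s/(p-1))$.
Let $h=gw$, where $g\geq0$ and $\norm{g}_{L^q(w)}\leq1$.
Then $Y_n:=X_n/\sigma_n$ is the martingale generated by $X/\sigma$ under the measure $\sigma\dif\mu$, and $H_n:=h_n/w_n$ is the martingale generated by $g$ under $w\dif\mu$.
Set
\[
\Phi:=(Y^*)^sH^*\sigma^sw.
\]
H\"older's inequality for $w\dif\mu$, the identity $\sigma^pw=\sigma$, and Doob's inequality for these two finite measures give
\begin{equation}
\label{eq:Phi}
\E\Phi
\leq\norm{Y^*}_{L^p(\sigma)}^s\norm{H^*}_{L^q(w)}
\leq(p')^s\norm{X/\sigma}_{L^p(\sigma)}^s\,q'
\leq p\,(p')^s\norm{X}_{L^p(w)}^s.
\end{equation}

Let $(v,\gamma):=(\sigma,p-1-s)$ if $s\leq p-1$, and $(v,\gamma):=(w,\beta-1)$ otherwise.
In either case, $\gamma\geq0$ and
\[
\sigma^sw=v^{-\gamma},
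\qquad
\sigma_n^sw_n=(w_n\sigma_n^{p-1})^\beta v_n^{-\gamma}\leq Q^\beta v_n^{-\gamma}.
\]
By Jensen's inequality for the convex function $t\mapsto t^{-\gamma/2}$,
\[
X_n^sh_n
=Y_n^sH_n\,\sigma_n^sw_n
\leq Q^\beta\,Y_n^sH_n\bigl(\E_n(v^{-\gamma/2})\bigr)^2
\leq Q^\beta\bigl(\E_n(\Phi^{1/2})\bigr)^2.
\]
In the last step, we moved the $\calF_n$-measurable factor inside $\E_n$ and used $Y_n^sH_nv^{-\gamma}\leq\Phi$.
Lemma~\ref{lem:domination} and Doob's $L^2$ inequality now show that
\[
\E\bigl((V^rX)^sgw\bigr)
\leq2K^sQ^\beta\,\E\sup_n\bigl(\E_n(\Phi^{1/2})\bigr)^2
\leq8K^sQ^\beta\,\E\Phi.
\]
The supremum of the left-hand side over $g$ is $\norm{V^rX}_{L^p(w)}^s$.
Hence, by \eqref{eq:Phi},
\[
\norm{V^rX}_{L^p(w)}\leq8pp'K\,Q^{\max(1/s,\,1/(p-1))}\norm{X}_{L^p(w)}.
\]
Since $1/p<1/(p-1)$, the choice $s=\min(p,r)$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
\label{rem:sharp}
Power weights, as in \cite{Buc93}, show that the exponent of $Q_p(w)$ in \eqref{eq:main} is optimal.
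Consider the dyadic filtration on $(0,1]$, put $I_k:=(2^{-k-1},2^{-k}]$, and let $\delta>0$ be small.

The weight $w(x)=x^{\delta-1}$ has $Q_p(w)\approx_p\delta^{-1}$.
If $X=(-1)^k$ on $I_k$, then on $I_k$ we have $X_n=(-1)^n/3$ for $n\leq k$, and so $V^rX\geq\frac23k^{1/r}$.
The intervals $I_k$ with $k\geq1/\delta$ carry at least a quarter of the mass of $w$.
Thus the exponent is at least $1/r$.

The weight $w(x)=x^{(p-1)(1-\delta)}$ has $Q_p(w)\approx_p\delta^{1-p}$.
If $X(x)=x^{\delta-1}$, then $X\in L^p(w)$, and $V^rX\geq X_k-X\geq(\frac1{2\delta}-1)X$ on $I_k$.
Thus the exponent is at least $1/(p-1)$.
\end{remark}

\begin{remark}
Upcrossings rely on the order of $\R$.
Our argument therefore does not recover the pathwise estimate for processes in metric spaces in \cite[Section 2]{ZK19}, or its applications to rough paths and Banach space valued martingales.
\end{remark}

\end{document}
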